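\documentclass[11pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\F}{\mathbb F}
\newcommand{\Rind}{\widehat R_{\mathrm{ind}}}

\title{Induced Size--Ramsey Numbers of Odd Cycles via Paths of Length Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Wang that
\[
\Rind(C_n;k)=e^{\Theta(k)}n
\]
for $k\ge2$ and all odd $n$ that are large in terms of $k$. The same
argument gives their graph with $e^{O(k)}$ edges in which $k$ colours
always force a monochromatic odd hole of length $O(\log k)$.

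Both results follow from one elementary reduction to the non-induced
problem. We blow up an ordinary Ramsey graph so that all codegrees are
small, and greedily turn a monochromatic cycle into an induced one about
three times as long. The cost is polynomial in the maximum degree of the
original graph. No spread measures or hypergraph containers are needed.
\end{abstract}

\section{Introduction}

Call a graph $G$ \emph{$k$-Ramsey} for $H$ if, however its edges are
coloured with $k$ colours, some copy of $H$ is monochromatic. The
size--Ramsey number $\widehat R(H;k)$ is the least number of edges in such
a graph. If the monochromatic copy must also be an induced subgraph of $G$,
we obtain the induced size--Ramsey number $\Rind(H;k)$. It is finite by
the induced Ramsey theorem of Deuber~\cite{Deuber}, Erd\H{o}s, Hajnal and
P\'osa~\cite{EHP}, and R\"odl~\cite{Rodl}.

For long odd cycles, the ordinary number is $e^{\Theta(k)}n$. The lower
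bound $2^{k-1}n$ appears in the work of Javadi and Miralaei~\cite{JM}, and
the upper bound is due to Brada\v{c}, Dragani\'c and Sudakov~\cite{BDS}.
In the induced setting, Haxell, Kohayakawa and {\L}uczak~\cite{HKL} showed
that $\Rind(C_n;k)$ is linear in $n$, with a constant of tower type in $k$.
Brada\v{c}, Dragani\'c and Sudakov reduced this constant to $O(k^{102})$
for even $n$ and to $e^{O(k\log k)}$ for odd $n$, and conjectured that the
latter should be $e^{O(k)}$. Wang and Wang~\cite{WW} recently confirmed
this. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[\cite{WW}]\label{thm:long}
There is an absolute constant $C$ such that, for all $k\ge2$ and all odd
$n\ge n_0(k)$,
\[
2^{k-1}n\le\Rind(C_n;k)\le e^{Ck}n.
\]
In particular, $\Rind(C_n;k)=e^{\Theta(k)}n$.
\end{theorem}

An \emph{odd hole} is an induced odd cycle of length at least five. It was
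observed in~\cite{BDS} that the upper bound would follow, by the methods of
that paper, from a graph with $e^{O(k)}$ edges that has a monochromatic
odd hole in every $k$-edge-colouring. Wang and Wang took this route. They
constructed such a gadget, and also bounded the length of the hole.

\begin{theorem}[\cite{WW}]\label{thm:gadget}
For each $k\ge3$, some graph with at most $e^{O(k)}$ edges has, in every
$k$-edge-colouring, a monochromatic odd hole of length at most
$4\ceil{\log_2k}$.
\end{theorem}

Their construction places spread probability weights on short odd cycles,
follows a second moment of these weights through a conditioned random
sparsification, and applies two hypergraph container theorems. We instead
deduce each of the two theorems directly from its known non-induced
counterpart, by means of the following reduction.

\begin{theorem}\label{thm:reduction}
Let $D\ge30$ and $k\le D$ be positive integers, and let $\Gamma$ be a graph
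of maximum degree at most $D$. There is a graph $G$ with
$e(G)\le8D^{60}e(\Gamma)$ and the following property. For every
$k$-edge-colouring of $G$ there is a $k$-edge-coloured subgraph
$\Gamma'\subseteq\Gamma$, missing at most $e(\Gamma)/D$ edges of $\Gamma$,
such that if $\Gamma'$ contains a monochromatic $C_\ell$, then
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item $G$ contains a monochromatic induced $C_{3\ell}$;
\item provided that $\ell\ge D+2$, it also contains monochromatic induced
copies of $C_{3\ell+2}$ and $C_{3\ell+4}$.
\end{enumerate}
\end{theorem}

The proof consists of an explicit construction, one count and a greedy
embedding. To obtain Theorem~\ref{thm:long} from it, we need only the bound
of~\cite{BDS} on the \emph{ordinary} size--Ramsey number. Neither the
gadget nor the arguments of~\cite{BDS} for finding long induced cycles are
used. For Theorem~\ref{thm:gadget} we start, as Wang and Wang do, from the
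work of Axenovich, Cames van Batenburg, Janzer, Michel and
Rundstr\"om~\cite{ACJMR} on complete graphs.

The closest earlier method is that of Hunter and Sudakov~\cite{HS}, and we
follow their overall plan: take a pseudorandom blow-up of an ordinary
Ramsey graph of bounded degree, derive a colouring of that graph from a
colouring of the blow-up, and lift a monochromatic copy to an induced one.
Their general reduction preserves the target graph, but it uses regularity,
and the bound it gives is of tower type in the maximum degree. We obtain a
polynomial bound by allowing the cycle to become longer, and by choosing a
blow-up that decomposes into copies of the original graph. These copies
are indexed by the lines in Wenger's construction~\cite{Wenger}, in the
geometric form given by Conlon~\cite{Conlon}. Working with pairs of
vertices joined by many paths of length three is a standard device, used
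for example in the proof of the Balog--Szemer\'edi--Gowers theorem by
Sudakov, Szemer\'edi and Vu~\cite{SSV}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:overview} outlines the argument.
Section~\ref{sec:host} constructs $G$ and $\Gamma'$, and
Section~\ref{sec:lifting} finds the induced cycle, which proves
Theorem~\ref{thm:reduction}. Theorems~\ref{thm:long} and~\ref{thm:gadget}
are deduced in Section~\ref{sec:proofs}.

\section{Proof overview of Theorem~\ref{thm:reduction}}\label{sec:overview}

In this outline, think of $D$ as a constant and of $q$ as a large prime.
In the proof, $q$ is a fixed power of $D$ up to a factor of two.

\medskip
\noindent\textbf{Step 1: A blow-up with small codegrees.}
We replace each vertex of $\Gamma$ by $q^2$ vertices and insert $q^3$
edge-disjoint copies of $\Gamma$, called layers. The resulting graph $G$
has degrees of order $q$ and codegrees $O(1)$.

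\medskip
\noindent\textbf{Step 2: Good edges.}
About $q^3$ walks of length three start at each vertex, but they have only
$O(q^2)$ possible ends. So few monochromatic walks $xvwy$ have ends that
are joined by only $O(1)$ walks of that length and colour. It follows that
almost every edge $vw$ is good, meaning that, in the colour of $vw$, most
neighbours of $v$ are joined to most neighbours of $w$ by many walks of
length three. In some layer almost all edges are good, and these edges
form $\Gamma'$.

\medskip
\noindent\textbf{Step 3: Removing the chords.}
Given a monochromatic cycle of good edges, we move each of its vertices to
a neighbour and join consecutive new vertices by paths of length three,
all in the same colour. As the codegrees are small, only $O(1)$ of the
options at each step would create a chord. Keeping an old vertex, together
with two of its neighbours, lengthens the cycle by two.

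\section{Layers and good edges}\label{sec:host}

In this section and the next, $D$, $k$ and $\Gamma$ are as in
Theorem~\ref{thm:reduction}. We may assume that $\Gamma$ has no isolated
vertices, so that $m=|V(\Gamma)|\le2e(\Gamma)$. Fix a prime $q$ with
$D^{20}\le q\le2D^{20}$, and let $t=D^{17}$.

\subsection{The host graph}

Let $\pi$ be the projection from $V(\Gamma)\times\F_q^2$ to $V(\Gamma)$.

\begin{lemma}\label{lem:host}
There is a graph $G$ on $V(\Gamma)\times\F_q^2$ such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item $E(G)$ is partitioned into $q^3$ subgraphs, called \emph{layers},
each of which is mapped isomorphically onto $\Gamma$ by $\pi$;
\item any two distinct vertices of $G$ have at most $2D$ common neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q>D^2$, we can greedily choose labels $\lambda_w\in\F_q$ for
$w\in V(\Gamma)$ so that vertices at distance one or two receive different
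labels. For each $(\alpha,\beta,\gamma)\in\F_q^3$, form a layer as the
image of $\Gamma$ under
\[
w\longmapsto(w,\ \alpha+\gamma\lambda_w,\ \beta+\gamma^2\lambda_w),
\]
and let $G$ be the union of the layers.

Let $wz\in E(\Gamma)$ and put $s=\lambda_z-\lambda_w\ne0$. The neighbours
of $(w,x,y)$ in $\pi^{-1}(z)$ are the vertices
$(z,x+\gamma s,y+\gamma^2s)$ with $\gamma\in\F_q$. An edge therefore
determines $\gamma$, and then $\alpha$ and $\beta$, which proves (i).

These neighbours are the points $(z,X,f(X))$ of the parabola
\[
f(X)=y+(X-x)^2/s.
\]
As $q$ is odd, the coefficients of $f$ determine $s$, $x$ and $y$.
Moreover, $s$ determines $w$ among the neighbours of $z$. Thus, for fixed
$z$, distinct vertices give distinct quadratic polynomials, and so have at
most two common neighbours in $\pi^{-1}(z)$. Each vertex has neighbours in
$\pi^{-1}(z)$ for at most $D$ choices of $z$, and (ii) follows.
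\end{proof}

By (i), $\pi$ maps edges to edges, and
$e(G)=q^3e(\Gamma)\le8D^{60}e(\Gamma)$.

\subsection{A layer with few bad edges}

Fix a $k$-edge-colouring of $G$, and let $N_c(v)$ be the set of vertices
joined to $v$ in colour $c$.

\begin{defn}\label{def:good}
A pair of vertices $(x,y)$ is \emph{$c$-poor} if there are at most $D^8$
walks of length three and colour $c$ from $x$ to $y$. This relation is
symmetric. An edge $vw$ of colour $c$ is \emph{good} if
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item $|N_c(v)|\ge5t$ and $|N_c(w)|\ge5t$, and
\item at most $t^2$ pairs in $N_c(v)\times N_c(w)$ are $c$-poor.
\end{enumerate}
All other edges are \emph{bad}.
\end{defn}

\begin{lemma}\label{lem:good-layer}
Some layer contains at most $e(\Gamma)/D$ bad edges.
\end{lemma}

\begin{proof}
There are $q^2m$ vertices and at most $D$ colours, so at most $5Dtq^2m$
edges violate (a).

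Call a walk $xvwy$ of colour $c$ \emph{poor} if $(x,y)$ is $c$-poor. To
specify a poor walk, we have at most $D$ choices for $c$ and $q^2m$ choices
for $x$. There are then at most $D^3q^2$ choices for $y$, because a walk of
length three in $\Gamma$ leads from $\pi(x)$ to $\pi(y)$, and at most $D^8$
choices for the walk itself. Hence there are at most $D^{12}q^4m$ poor
walks. An edge violating (b) is the middle edge of more than $t^2$ of them,
so at most $D^{12}q^4m/t^2$ edges violate (b).

The average number of bad edges in the $q^3$ layers is therefore at most
\[
\left(\frac{5Dt}{q}+\frac{D^{12}q}{t^2}\right)m
\le\frac{7m}{D^2}\le\frac{e(\Gamma)}{D}.\qedhere
\]
\end{proof}

\section{From good cycles to induced cycles}\label{sec:lifting}

We now show that a monochromatic cycle of good edges can be rerouted so
that it has no chords. Indices are taken modulo $\ell$.

\begin{lemma}\label{lem:lifting}
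Let $v_1\dots v_\ell$ be a cycle contained in one layer, all of whose edges
are good and have colour $c$. Let $I\subseteq\{1,\dots,\ell\}$ be a
possibly empty set such that $\{v_i:i\in I\}$ is independent in $G$. Then
$G$ has an induced cycle of colour $c$ and length $3\ell+2|I|$.
\end{lemma}

\begin{proof}
We shall choose vertices $x_i,y_i\in N_c(v_i)$, with $x_i=y_i$ exactly when
$i\notin I$, and then paths $y_ia_ib_ix_{i+1}$ of colour $c$. At any
moment, let $S$ consist of $v_1,\dots,v_\ell$ and all vertices chosen so
far. For $p\in S$, call a neighbour of $p$ \emph{blocked} if it is equal or
adjacent to a vertex of $S\setminus\{p\}$. An unblocked neighbour of $p$
thus lies outside $S$, and $p$ is its only neighbour in $S$.

\begin{claim}\label{clm:blocked}
At any moment, each $p\in S$ has at most $D^6$ blocked neighbours.
\end{claim}

\begin{proof}
Every $z\in S$ is one of $v_i,x_i,y_i,a_i,b_{i-1}$ for some $i$, and these
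vertices are within distance two of $v_i$. If $z$ blocks a neighbour of
$p$, then $v_i$ is within distance four of $p$, and so $\pi(v_i)$ is within
distance four of $\pi(p)$ in $\Gamma$. The vertices $\pi(v_i)$ are
distinct, so there are at most $1+D+\dots+D^4\le2D^4$ possibilities for
$i$, and at most $10D^4$ for $z$. By Lemma~\ref{lem:host}(ii), each
$z\ne p$ blocks at most $2D+1\le3D$ neighbours of $p$. The total is at most
$30D^5\le D^6$.
\end{proof}

\noindent\textbf{Choosing $x_i$ and $y_i$.}
Call a vertex of $N_c(v_i)$ \emph{$i$-typical} if it forms $c$-poor pairs
with at most $t$ vertices of $N_c(v_{i-1})$ and with at most $t$ vertices
of $N_c(v_{i+1})$. By Definition~\ref{def:good}(b), all but at most $2t$
vertices of $N_c(v_i)$ are $i$-typical.

For $i=1,\dots,\ell$ in turn, choose one vertex $x_i=y_i$ if $i\notin I$,
and choose $x_i$ and then $y_i$ if $i\in I$. We require each chosen vertex
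of $N_c(v_i)$ to be $i$-typical, to be an unblocked neighbour of $v_i$, and
to form no $c$-poor pair with whichever of $y_{i-1}$ and $x_{i+1}$ have
already been chosen. Since the earlier choices were typical, the last
requirement excludes at most $2t$ vertices. Altogether at most
\[
2t+D^6+2t<5t\le|N_c(v_i)|
\]
vertices are excluded, so a choice is always available. At the end, for
every $i$, the vertices $y_i$ and $x_{i+1}$ are distinct and nonadjacent,
and $(y_i,x_{i+1})$ is not $c$-poor.

\smallskip
\noindent\textbf{Choosing $a_i$ and $b_i$.}
For $i=1,\dots,\ell$ in turn, consider the walks $y_iabx_{i+1}$ of colour
$c$. There are more than $D^8$ of them. In each we have $a\ne x_{i+1}$, so
by Lemma~\ref{lem:host}(ii) a given vertex plays the role of $a$ in at most
$2D$ walks. The same holds for $b$. By Claim~\ref{clm:blocked}, there are
at most $2\cdot2D\cdot D^6\le D^8$ walks in which $a$ is a blocked
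neighbour of $y_i$ or $b$ is a blocked neighbour of $x_{i+1}$. Take any
other walk as $y_ia_ib_ix_{i+1}$, and add $a_i$ and $b_i$ to $S$.

\smallskip
Every vertex was unblocked when it was chosen. Hence all choices gave new
vertices, and the only edges of $G[S]$, apart from those among
$v_1,\dots,v_\ell$, are
\[
x_iv_i,\qquad v_iy_i,\qquad y_ia_i,\qquad a_ib_i,\qquad b_ix_{i+1}
\qquad(1\le i\le\ell).
\]
These all have colour $c$. Now delete $v_i$ from $S$ for every $i\notin I$.
No edge among the remaining $v_i$ is left, so what remains induces a cycle
of colour $c$ and length $3\ell+2|I|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take $G$ from Lemma~\ref{lem:host}. Given a colouring, take the layer from
Lemma~\ref{lem:good-layer}, and let $\Gamma'$ be the image under $\pi$ of
its good edges, with their colours. A monochromatic $C_\ell$ in $\Gamma'$
comes from a cycle $v_1\dots v_\ell$ as in Lemma~\ref{lem:lifting}, and
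$I=\emptyset$ gives (i). The vertices $\pi(v_i)$ are distinct, so $v_1$ is
adjacent in $G$ to at most $D$ of the $v_i$. If $\ell\ge D+2$, we can
therefore also take $|I|=1$ and $|I|=2$, which gives (ii).
\end{proof}

\section{Proofs of Theorems~\ref{thm:long} and~\ref{thm:gadget}}
\label{sec:proofs}

\subsection{Long cycles}

We use the following bound for ordinary size--Ramsey numbers.

\begin{lemma}[\cite{BDS}, Theorem~1.2]\label{lem:ordinary}
There is an absolute constant $C_0$ such that
$\widehat R(C_\ell;k)\le e^{C_0k}\ell$ for all $k\ge1$ and
$\ell\ge\ell_0(k)$.
\end{lemma}

The lemma does not bound the maximum degree of the host graph, and
Theorem~\ref{thm:reduction} loses a few edges. One spare colour deals with
both points.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $K=e^{C_0(k+1)}$ and $D=\max\{30,k,\ceil{6K}\}$. Write $n=3\ell+2j$
with $j\in\{0,1,2\}$. For $n$ large in terms of $k$, we have $\ell\ge D+2$,
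and Lemma~\ref{lem:ordinary} gives a graph $\Gamma_0$ with at most $K\ell$
edges that is $(k+1)$-Ramsey for $C_\ell$. Let $W$ be the set of its
vertices of degree greater than $D$, so that $|W|\le2K\ell/D$. Applying
Theorem~\ref{thm:reduction} to $\Gamma=\Gamma_0-W$, we obtain a graph $G$
with
\[
e(G)\le8D^{60}K\ell\le e^{O(k)}n.
\]

Given a $k$-edge-colouring of $G$, let $\Gamma'$ be the coloured subgraph
that the theorem provides, and give colour $k+1$ to all other edges of
$\Gamma_0$. A cycle of colour $k+1$ has at most $2|W|$ edges meeting $W$
and at most $e(\Gamma)/D$ further edges. Its length is thus at most
$5K\ell/D<\ell$. So the monochromatic $C_\ell$ in $\Gamma_0$ lies in
$\Gamma'$, and $G$ has a monochromatic induced cycle of length
$3\ell+2j=n$.

For completeness, we recall the standard proof of the lower bound. Given a
graph with fewer than $2^{k-1}n$ edges, assign each of the first $k-1$
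colours in turn to a bipartite subgraph containing at least half of the
uncoloured edges. Fewer than $n$ edges remain for the last colour. As $n$
is odd, no colour contains $C_n$.
\end{proof}

\subsection{Short odd holes}

The next statement is the case $b=8$ of \cite[Theorem~1.2]{ACJMR}.

\begin{lemma}[\cite{ACJMR}]\label{lem:short}
For $k\ge2$, any colouring of the edges of $K_{8^k+1}$ with $k$ colours has
a monochromatic odd cycle of length at most $2\ceil{\log_4k}+1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
For $3\le k\le32$, the induced Ramsey theorem gives one fixed graph that
forces a monochromatic induced $C_5$. So let $k>32$, and apply
Theorem~\ref{thm:reduction} with $B=8^k+1$, $\Gamma=K_B$ and $D=B^2$. Then
$e(G)\le8B^{122}=e^{O(k)}$. Since $e(\Gamma)/D<1$, every colouring of $G$
gives $\Gamma'=K_B$. By Lemma~\ref{lem:short}, $\Gamma'$ has a
monochromatic odd cycle of some length $\ell\le\ceil{\log_2k}+2$. Hence $G$
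has a monochromatic induced cycle of odd length $3\ell$, and
\[
9\le3\ell\le3\ceil{\log_2k}+6\le4\ceil{\log_2k}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

We have not tried to optimise the exponents. We end with two further
consequences of Theorem~\ref{thm:reduction}.

\smallskip
\noindent\textbf{Shorter odd holes.}
Wang and Wang~\cite{WW} ask whether the length in Theorem~\ref{thm:gadget}
can be made $o(\log k)$. As they note, it cannot be bounded, by a result of
Steiner~\cite{Steiner}. Their question is equivalent to one about complete
graphs. If $k$ colours on $K_B$ always force a monochromatic odd cycle of
length at most $L$, then the proof above gives a graph with $B^{O(1)}$
edges that forces a monochromatic odd hole of length at most $3L$.
Conversely, a graph with $M$ edges and no isolated vertices is a subgraph
of $K_{2M}$. So, for hosts of size $e^{O(k)}$, the best possible lengths in
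the two problems agree up to a factor of three.

\smallskip
\noindent\textbf{Even cycles.}
The proof of the upper bound in Theorem~\ref{thm:long} does not use the
parity of $n$, and $\ell$ has the same parity as $n$. It therefore also
turns a bound $\widehat R(C_n;k)\le k^{O(1)}n$ for long even cycles, such
as that of~\cite{JM}, into $\Rind(C_n;k)\le k^{O(1)}n$. This recovers the
polynomial dependence proved in~\cite{BDS}, with a larger exponent.

\end{document}
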